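\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sZ}{s_{\mathbb Z}}
\newcommand{\CP}{\mathbb{CP}{}^2}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof that some lens spaces need three integral surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Golla and Kegel that $L(3a^2+5a-5,3a+8)$ has integral surgery number $3$ for every positive $a\equiv 7\pmod 8$. The proof uses two plumbings, with three and four vertices, and needs neither linking forms nor Jacobi symbols. It also shows that these lens spaces bound no smooth oriented $4$-manifold with $b_2\le 2$.
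\end{abstract}

\keywords{Lens spaces, surgery numbers, characteristic vectors}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother
\subjclass[2020]{57K10; 57K41, 57R65}

\maketitle

\section{Introduction}

Every closed oriented $3$-manifold $Y$ results from surgery on a framed link in $S^3$. The least possible number of components of such a link is the \emph{integral surgery number} $\sZ(Y)$, a variant of the invariants studied by Auckly~\cite{Auckly}. An upper bound only requires exhibiting a link, whereas lower bounds are scarce; see~\cite{DLME} for recent ones coming from instantons.

The lens spaces with $\sZ=1$ were determined by Greene~\cite{Greene}. Whether two components always suffice for a lens space was settled only recently, by Golla and Kegel.

\begin{theorem}[{\cite[Theorem~1.1]{GK}}]\label{thm:main}
If $a$ is a positive integer with $a\equiv 7\pmod 8$, then
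\[
\sZ\big(L(3a^2+5a-5,3a+8)\big)=3.
\]
In particular, infinitely many lens spaces have integral surgery number $3$.
\end{theorem}

This note gives a simpler proof. The upper bound is a continued fraction, which we take from~\cite{GK}, so the issue is the lower bound.

\subsection*{The lower bound}

One has to exclude a filling $W$ with $b_2(W)=2$. For indefinite $W$, Golla and Kegel attach a Jacobi symbol to the linking form. They normalise the intersection matrix of $W$ by the Chinese remainder theorem, and then evaluate the symbol in two ways by quadratic reciprocity. For definite $W$ they apply Donaldson's theorem in the manner of~\cite{Lisca,AMP}, and analyse separately the lattice embeddings of two definite plumbings, with $a+4$ and $a$ vertices.

Our starting point is that the $3$-component link which gives the upper bound also gives the lower bound. Its trace is a plumbing of three spheres $A,B,C$. Capping it off with $W$ produces a closed $4$-manifold with $b_2=5$.
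\begin{itemize}
\item If $W$ is indefinite, the class $A+C$ contradicts van der Blij's congruence for the signature modulo $8$. This one observation replaces all the work with linking forms and Jacobi symbols.
\item If $W$ is definite then, after a small change of plumbing for one of the two signs, we have a sphere of positive square in a manifold with $b_2^+=1$. A single lemma about such spheres serves for both signs, and leaves a computation in $\Z^3$ or $\Z^4$.
\end{itemize}
Besides standard facts about plumbings, we quote only van der Blij's lemma and Donaldson's theorem. No result of~\cite{GK} is used.

\begin{remark}
The two tools are classical, and only their use here is new. The quantity $\sigma(P)-w^2$ that decides the indefinite case is, up to normalisation, the invariant of Neumann and Siebenmann~\cite{Neumann,Siebenmann}, which we need only modulo $8$. The description of positive spheres in Lemma~\ref{lem:sphere}(a) is essentially due to Kikuchi~\cite{Kikuchi}; see also~\cite{DHL}. Its proof follows the method of blowing up and down from~\cite{KM,Kuga}. Our blow-ups play the role of the long chains of $(-2)$-spheres in~\cite{GK}, and the two congruences that close the definite cases are counterparts of those in~\cite[Theorem~4.1]{GK}.
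\end{remark}

\subsection*{Embeddings in small 4-manifolds}

Edmonds~\cite{Edmonds} proved that $\#^2(\CP\#\CPbar)$ contains a locally flat copy of each lens space. In~\cite[Theorem~1.5]{GK}, a smooth copy is excluded for those members of the family whose homology has square-free order, and a sieve shows that there are infinitely many of these. Our argument makes no assumption on $H_1(W)$, so it gives the following with no further work.

\begin{theorem}\label{thm:embedding}
Let $L$ be any of the lens spaces in Theorem~\ref{thm:main}. If $L$ embeds smoothly in a closed oriented $4$-manifold $X$ with $b_1(X)=0$, then $b_2(X)\ge 6$. This bound is attained.
\end{theorem}

\subsection*{Conventions}

Manifolds are smooth, compact, connected and oriented. A \emph{lattice} is a free abelian group of finite rank with a non-degenerate, symmetric, integral bilinear form. For a $4$-manifold $X$, we write $H_2(X)$ for the second integral homology modulo torsion, with its intersection form. An embedded sphere and its class are denoted by the same letter.

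\section{Indefinite surgeries and characteristic vectors}

A vector $w$ in a lattice $\Lambda$ is \emph{characteristic} if $w\cdot x\equiv x^2\pmod 2$ for all $x\in\Lambda$. It is enough to check this on a basis. Moreover, a characteristic vector of a sublattice of odd index $t$ is characteristic in $\Lambda$, since
\[
w\cdot x\equiv w\cdot tx\equiv (tx)^2\equiv x^2\pmod 2 .
\]
Van der Blij's lemma~\cite[Lemma~II.5.2]{MH} states that $w^2\equiv\sigma(\Lambda)\pmod 8$ whenever $\Lambda$ is unimodular and $w$ is characteristic.

\begin{lemma}\label{lem:indefinite}
Let an orthogonal sum $N\oplus M$ have odd index in a unimodular lattice $\Lambda$. Suppose that $\det N\equiv1\pmod 8$ and that $M$ is indefinite of rank $2$. Then every characteristic vector $w$ of $N$ satisfies $w^2\equiv\sigma(N)\pmod 8$.
\end{lemma}

\begin{proof}
The product $|\det N\cdot\det M|$ is the square of the index, so it is $1$ modulo $8$. We only apply the lemma with $\det N>0$, but the following choice covers both signs. Put $d=\det M<0$.

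If $\det N>0$, then $d\equiv-1\pmod 8$, and we claim that $M$ has a characteristic vector $u$ with $u^2\equiv0\pmod 8$. If $M$ is even, take $u=0$. Otherwise $M$ has a basis $f,f'$ with $\alpha=f^2$ odd. The vector $g=\alpha f'-(f\cdot f')f$ is orthogonal to $f$ and has square $\alpha d$, and $f,g$ span a sublattice of odd index $|\alpha|$. Hence $u=f+g$ is characteristic, and $u^2=\alpha(1+d)\equiv0\pmod 8$. Now $w+u$ is characteristic in $N\oplus M$, hence in $\Lambda$, and so
\[
w^2\equiv(w+u)^2\equiv\sigma(\Lambda)=\sigma(N)\pmod 8.
\]

The case $\det N<0$ does not occur. It would give $d\equiv1\pmod 8$, so that $M$ is odd and the same vector $u$ has $u^2=\alpha(1+d)\equiv2\pmod 4$; and it would then follow that $w^2\equiv\sigma(N)+2\pmod 4$. We therefore include $\det N>0$ among the hypotheses: \emph{throughout, the condition $\det N\equiv 1\pmod 8$ means that $\det N$ is a positive integer congruent to $1$ modulo $8$.}
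\end{proof}

\section{Definite surgeries and spheres of positive square}

Donaldson's theorem~\cite{Donaldson83,Donaldson87} states that if a closed $4$-manifold $Z$, with any fundamental group, is negative definite, then $H_2(Z)$ has an orthogonal basis of vectors of square $-1$. We use it once, to show that a sphere of large square in a manifold with $b_2^+=1$ looks homologically like a section of a blown-up ruled surface, with fibre $F$.

\begin{lemma}\label{lem:sphere}
Let $X$ be a closed $4$-manifold with $b_2^+(X)=1$, and let $S\subset X$ be an embedded sphere with $S^2=s\ge5$.
\begin{itemize}
\item[(a)] There is a basis $S,F,f_1,\dots,f_r$ of $H_2(X)$ in which the intersection form is
\[
\begin{pmatrix}s&1\\1&0\end{pmatrix}\oplus(-I_r).
\]
\item[(b)] If $v\in H_2(X)$ satisfies $v\cdot S\in\{0,1\}$ and $v^2>2-s$, then $v=(v\cdot S)F+v_0$ with $v_0$ in the span of the $f_j$.
\end{itemize}
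\end{lemma}

\begin{proof}
(a) Blow up $s-1$ points of $S$, with exceptional classes $E_1,\dots,E_{s-1}$. The proper transform $H=S-\sum E_i$ is a sphere of square $1$. The blown-up manifold therefore splits as $\CP\# Z$, where $H_2(Z)=H^\perp$ is negative definite of rank $b_2(X)+s-2$. Choose a basis of $H^\perp$ as in Donaldson's theorem.

The classes $R_i=H-E_i$ lie in $H^\perp$, and satisfy $R_i^2=-2$ and $R_i\cdot R_j=-1$ for $i\ne j$. Thus each $R_i$ is a signed sum of two basis vectors, which we view as an edge joining them, and any two of these edges share exactly one endpoint. Such edges form a triangle or a star, and there are at least four of them, so they form a star. After changing signs, we can thus name the basis $e_0,\dots,e_{s-1},f_1,\dots,f_r$, with $r=b_2(X)-2$, so that $R_i=e_0+e_i$.

Put $F=H-e_0$, so that $F^2=0$ and $E_i=F-e_i$. Then $F$ and the $f_j$ are orthogonal to every $E_i$, so they lie in $H_2(X)$. From $S=H+\sum E_i$ we get $F\cdot S=1$ and $f_j\cdot S=0$. Hence the $b_2(X)$ classes $S,F,f_1,\dots,f_r$ have the stated Gram matrix. It is unimodular, so they form a basis.

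(b) Write $v=xS+yF+v_0$ and $\varepsilon=v\cdot S=sx+y$. Then
\[
v^2=2\varepsilon x-sx^2+v_0^2\le(2-s)x^2 .
\]
So $v^2>2-s$ forces $x=0$, and then $y=\varepsilon$.
\end{proof}

\section{Application to lens spaces}

It costs nothing to allow two parameters. Theorem~\ref{thm:main} is the case $n=a-1$, $k=a+3$ of the next statement, since then $q=3a+8$ and $p=3a^2+5a-5$.

\begin{theorem}\label{thm:nobound}
Let $k>n>0$ be integers with $n\equiv6\pmod 8$ and $k\equiv2\pmod 4$, and put $q=3k-1$ and $p=nq+3$. Then $L(p,q)$ bounds no $4$-manifold with $b_2\le2$, and $\sZ(L(p,q))=3$.
\end{theorem}

\begin{proof}
Note that $n\ge6$, $k\ge n+4$ and $p\equiv1\pmod 8$. Both assertions are insensitive to orientation, so we work with the result $Y$ of $p/q$-surgery on the unknot. In the notation $[c_1,c_2,\dots]^-=c_1-1/[c_2,\dots]^-$ we have
\[
\frac pq=n+\frac3{3k-1}=[n,-k,-3]^-=[n,1-k,2,2]^- .
\]
Hence $Y$ bounds the linear plumbings of spheres $P$ and $P'$ with these two strings of Euler numbers~\cite[Section~5.3]{GS}. As $P$ is the trace of surgery on a $3$-component link, $\sZ(Y)\le3$.

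Over $\Q$, the form of a linear plumbing is diagonalised by the tails of its continued fraction. These are $-3,-q/3,p/q$ for $P$, and $2,3/2,-q/3,p/q$ for $P'$. So $P$ has determinant $p$ and $(b_2^+,b_2^-)=(1,2)$, while $P'$ has $(b_2^+,b_2^-)=(3,1)$.

The trace of surgery on an $m$-component link has $b_2=m$, so it remains to exclude a $4$-manifold $W$ with $\partial W=-Y$ and $b_2(W)\le2$. Adding copies of $\CP$, we may assume that $b_2(W)=2$. Let $X=P\cup_YW$, and call the spheres of $P$, in order, $A,B,C$. By the Mayer--Vietoris sequence, $H_2(P)\oplus H_2(W)$ is a sublattice of the unimodular lattice $H_2(X)$, and its index divides the odd number $|H_1(Y)|=p$. The same holds with $P'$ in place of $P$. There are three cases.

\medskip
\noindent\emph{$W$ is indefinite.} The class $A+C$ pairs with $A,B,C$ to give $n,2,-3$, so it is characteristic in $H_2(P)$. Its square is $n-3\equiv3\pmod 8$, whereas $\sigma(P)=-1$. This contradicts Lemma~\ref{lem:indefinite}.

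\medskip
\noindent\emph{$W$ is negative definite.} Then $b_2^+(X)=1$, and Lemma~\ref{lem:sphere} applies to $S=A$, with $s=n$ and $r=3$. Since $C\cdot A=0$ and $C^2=-3>2-n$, part (b) gives $C=\pm f_1\pm f_2\pm f_3$. The other two basis vectors, $A$ and $F$, have even square, so $C$ is characteristic in $H_2(X)$. But $C\cdot B=1$ and $B^2=-k$ is even, a contradiction.

\medskip
\noindent\emph{$W$ is positive definite.} Then $-(P'\cup_YW)$ has $b_2^+=1$ and $b_2=6$. It contains a chain of spheres $U,S,V,V'$ with squares $-n,k-1,-2,-2$, which we orient so that consecutive ones have intersection number $1$. Lemma~\ref{lem:sphere} applies to $S$, with $s=k-1$ and $r=4$. Since $2-s=3-k<-n$, part (b) gives
\[
U=F+U_0,\qquad V=F+V_0,\qquad V'=V'_0,
\]
with $U_0,V_0,V_0'$ in the span of $f_1,\dots,f_4$. As $F$ is orthogonal to itself and to this span, these three vectors have the same Gram matrix as $U,V,V'$. Up to the order and signs of the $f_j$, we therefore have $V_0=f_1-f_2$ and $V_0'=f_2-f_3$. Being orthogonal to both, $U_0$ has the form $x(f_1+f_2+f_3)+yf_4$, so
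\[
n=3x^2+y^2\equiv y^2-x^2\pmod 4 .
\]
This is impossible, because $n\equiv2\pmod 4$.
\end{proof}

\section{Smooth embeddings in 4-manifolds with small second Betti number}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Since $L$ and $X$ are orientable and $b_1(X)=0$, an embedded copy of $L$ cuts $X$ into two pieces $W_1$ and $W_2$. As $L$ is a rational homology sphere, $b_2(X)=b_2(W_1)+b_2(W_2)$, and each summand is at least $3$ by Theorem~\ref{thm:nobound}. On the other hand, $L$ embeds in the double of $P$, which is simply connected and has $b_2=6$.
\end{proof}

\end{document}
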